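\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}\def\T{{\mathbb T}}
\def\E{{\sf E}}\def\eps{\varepsilon}
\def\BB{{\cal B}}\def\DD{{\cal D}}\def\PP{{\cal P}}
\newcommand{\db}[1]{[\![#1]\!]}

\title{Densities of Cubes and the Uniqueness\\ of Arithmetic Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limit of a sequence of functions on abelian groups, with respect
to the densities of subconfigurations of cubes, can be represented on
a compact nilspace. We determine when two such objects represent the
same limit: this happens if and only if they pull back to the same
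function under two fibrations from a third nilspace. This also gives
the uniqueness part of the representation theorem of Candela and
Szegedy for cubic exchangeable measures.

For nilmanifolds and their inverse limits we prove more: every function
has a smallest model, and its densities determine this model up to
isomorphism. For general nilspaces the stronger statement is false,
already for two-step nilspaces with four points.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $f$ be a bounded real function on a finite abelian group $A$, and
let $S\subseteq\{0,1\}^n$. The {\it density} of $S$ in $f$ is
\begin{equation}\label{DENS}
t(S,f)=\E_{x,h_1,\dots,h_n\in A}\prod_{v\in S}
f(x+v_1h_1+\dots+v_nh_n).
\end{equation}
If $S$ is the whole cube, this is the $2^n$-th power of the Gowers norm
$\|f\|_{U^n}$. If $f$ is the indicator of a set, it is the density of
an additive configuration in that set.

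Call a uniformly bounded sequence of functions, on varying groups,
{\it convergent} if all these densities converge. Szegedy \cite{Sz1}
and Candela and Szegedy \cite{CS1} constructed limit objects for such
sequences. In general the limit lives on a {\it compact nilspace}
\cite{ACS}, a common generalization of compact abelian groups and
nilmanifolds. It was also shown in \cite{CS1} that these objects
describe all {\it cubic exchangeable} measures, a class that goes back
to a problem of Aldous \cite{Ald} and to work of Austin \cite{Aus}.

These are existence theorems. They do not say when two objects describe
the same limit, or the same measure. In the neighboring theories the
answer is known. For exchangeable arrays it is the equivalence theorem
of Hoover and Kallenberg \cite{Hoo,Kal}. For graph limits, Borgs,
Chayes and Lov\'asz \cite{BCL} proved that two graphons with the same
subgraph densities have both a common extension and a common factor.
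For arithmetic limits we know of earlier results only in the first
order case, where the nilspaces are abelian groups and the Fourier
transform is available: see Adler and Konheim \cite{AK} for functions
on a fixed group, and Szegedy \cite{Sz2} for varying groups.

We solve the uniqueness problem for nilspaces of every step, finite or
infinite. {\it Two limit objects with the same densities always have a
common extension. They have a common factor if their structure groups
are connected, but not in general.} The connected case consists of the
nilmanifolds and their inverse limits, which are the nilspaces that
occur in the regularity and inverse theorems for cyclic groups of large
prime order \cite{Sz1,CS2}.

\section{Results}

We first fix the terminology. Full accounts of nilspace theory are
given in \cite{ACS,Can1,Can2}.

\subsection{Nilspaces and Models}

Put $\db n=\{0,1\}^n$, and let $\db\N$ be the set of $0$-$1$ sequences
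with finitely many $1$'s. A map from $\db m$ to $\db n$ or $\db\N$ is a
{\it morphism} if each of its coordinates is $0$, $1$, $v_i$ or $1-v_i$
for some $i$.

A {\it compact nilspace} is a compact metrizable space $X$ with closed
sets $C^n(X)\subseteq X^{\db n}$ of {\it cubes}, subject to three
axioms. A cube composed with a morphism is a cube. Every pair of points
is a $1$-cube. Finally, a map on $\db n\setminus\{1^n\}$ whose
restrictions to the faces $v_i=0$ are cubes can be completed to a cube.
We say that $X$ is {\it $k$-step} if the completion is unique for
$n=k+1$.

For every $k$ there is a largest $k$-step quotient $\pi_k:X\to X_k$.
The space $X_0$ is a point, and $X_k$ is a principal bundle over
$X_{k-1}$ with a compact abelian group $A_k(X)$, the $k$-th {\it
structure group}. As in \cite{CS1}, we allow infinite step, but we
require that $X$ be the inverse limit of the $X_k$. We say that $X$ is
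of {\it connected type} if all its structure groups are connected.

A continuous map $\psi:X\to Z$ that takes cubes to cubes is a {\it
morphism} of nilspaces. It induces morphisms $X_k\to Z_k$ and
homomorphisms $A_k(X)\to A_k(Z)$. If all these homomorphisms are onto,
then $\psi$ is a {\it fibration}, and $Z$ is a {\it quotient} of $X$.

There are two basic examples. For a compact abelian group $A$, the
nilspace $\DD_k(A)$ has the polynomial maps $\db n\to A$ of degree at
most $k$ as its cubes. By a {\it nilmanifold} we mean a space
$G/\Gamma$, where $G$ is a connected, simply connected nilpotent Lie
group with a filtration $G=G_1\ge\dots\ge G_{k+1}=\{1\}$ by connected
subgroups, and $\Gamma$ is a discrete subgroup such that each
$\Gamma\cap G_i$ is cocompact in $G_i$. Its cubes are the images of the
Host--Kra cubes of the filtered group, and its structure groups are the
tori $G_i/G_{i+1}(\Gamma\cap G_i)$.

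Each $C^n(X)$ carries a Haar probability measure $\mu_n$, and ``almost
everywhere'' on $X$ refers to $\mu_0$. A {\it Haar cube} is a random
map $q:\db\N\to X$ whose restriction to each $\db n$ has law $\mu_n$.

Fix a standard Borel space $B$, and let $\PP(B)$ be the space of
probability measures on it. A {\it model} is a pair $(X,m)$, where $X$
is a compact nilspace and $m:X\to\PP(B)$ is Borel. To {\it sample} from
it, we take a Haar cube $q$, and then choose labels $\xi(v)$ with law
$m(q(v))$, independently for $v\in\db\N$. The law of $\xi$ is denoted
by $\zeta_{X,m}$. Two models are {\it equivalent} if they give the same
law.

If $B\subseteq\C$ is compact, a pair of multisets $S_1,S_2$ in $\db n$
is called a {\it cubic pattern}, and its density is
\[
t(S_1,S_2,m)=\E\Bigl(\prod_{v\in S_1}\xi(v)
\prod_{v\in S_2}\overline{\xi(v)}\Bigr).
\]
These are the mixed moments of $\xi$, so two models are equivalent
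exactly when they have the same densities. The limit objects of
\cite[Theorem 7.2]{CS1} are models of this kind. We regard a bounded
function $f:X\to\C$ as the model $x\mapsto\delta_{f(x)}$. For
$X=\DD_1(A)$ and $S_2=\emptyset$ we recover \eqref{DENS}.

If $\psi:X\to Z$ is a fibration and $m=h\circ\psi$ almost everywhere,
we call $(Z,h)$ a {\it factor} of $(X,m)$, and $(X,m)$ an {\it
extension} of $(Z,h)$. Fibrations preserve the measures $\mu_n$, so
these two models are equivalent. They are {\it isomorphic} if $\psi$
can be chosen to be an isomorphism of nilspaces. A model is {\it
reduced} if every fibration onto a factor is an isomorphism.

\subsection{Main results}

\begin{theorem}\label{thm:EXT}
Two models $(X,m)$ and $(X',m')$ are equivalent if and only if there
are a compact nilspace $Y$ and fibrations $\varphi:Y\to X$ and
$\varphi':Y\to X'$ such that
\[
m\circ\varphi=m'\circ\varphi'\qquad\text{almost everywhere.}
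\]
If $X$ and $X'$ are $k$-step, then $Y$ can be chosen $k$-step.
\end{theorem}

\begin{theorem}\label{thm:FACT}
{\rm (i)} Two models of connected type are equivalent if and only if
they have a common factor.

\smallskip

{\rm (ii)} Every model of connected type has a reduced factor, unique
up to isomorphism. Two models of connected type are equivalent if and
only if their reduced factors are isomorphic.
\end{theorem}

\begin{theorem}\label{thm:NO}
There are two equivalent reduced models whose nilspaces are $2$-step,
have four points, and are not isomorphic. In particular, these models
have no common factor.
\end{theorem}

For Theorem \ref{thm:EXT} we couple the samples from the two models so
that their labels agree. A coupling of two samples is also the main
step in the proof for graphons in \cite{BCL}. Here the coupling has to
be invariant under all injective morphisms of cubes, and these do not
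form a group. We deal with this by moving to a larger index set, on
which they are induced by bijections. The coupling is then itself
described by a nilspace, and this is $Y$.

For Theorem \ref{thm:FACT} we have to show that a function measurable
with respect to two quotients is measurable with respect to a common
one. The difficulty is that the function need not be defined on any
finite-dimensional quotient. We use a bound, independent of the
dimension, on the angle between two subgroups of a nilpotent group.
Such bounds are due to Ershov and Jaikin-Zapirain \cite{EJ}. A related
result in ergodic theory is that factors of inverse limits of
nilsystems are again such limits \cite{HK}.

For ordinary functions, patterns without repeated vertices are enough.

\begin{corollary}\label{cor:FUN}
For bounded Borel functions $f:X\to\C$ and $f':X'\to\C$ on compact
nilspaces, the following are equivalent.

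\smallskip

{\rm (a)} $t(S_1,S_2,f)=t(S_1,S_2,f')$ whenever $S_1$ and $S_2$ are
disjoint sets.

\smallskip

{\rm (b)} $t(S_1,S_2,f)=t(S_1,S_2,f')$ for every cubic pattern.

\smallskip

{\rm (c)} There are fibrations $\varphi:Y\to X$ and $\varphi':Y\to X'$
with $f\circ\varphi=f'\circ\varphi'$ almost everywhere.

\smallskip

\noindent If $X$ and $X'$ are of connected type, these are also
equivalent to:

\smallskip

{\rm (d)} There are fibrations $\psi:X\to Z$ and $\psi':X'\to Z$ and a
function $h$ with $f=h\circ\psi$ and $f'=h\circ\psi'$ almost
everywhere.
\end{corollary}

It follows that cubes also control arithmetic progressions, although a
progression is a degenerate cube. For a nilmanifold $G/\Gamma$, the
tuples $(g(1),\dots,g(\ell))$, where $g$ is a polynomial sequence
adapted to the filtration, form the Hall--Petresco group. Its image in
$(G/\Gamma)^\ell$ is a compact homogeneous space. The integral of
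$f(x_1)\cdots f(x_\ell)$ over this space is the {\it density of
$\ell$-term progressions} in $f$; it is the main term in the counting
lemma of Green and Tao \cite{GT}.

\begin{corollary}\label{cor:AP}
Two bounded Borel functions on nilmanifolds that satisfy {\rm (a)} have
the same density of $\ell$-term progressions for every $\ell$.
\end{corollary}

Our results are qualitative. We also do not determine which classes of
nilspaces with disconnected structure groups satisfy Theorem
\ref{thm:FACT}.

\subsection{Examples}

A fibration may mix coordinates of different degrees.

\begin{example}
The function $\cos 2\pi(x+y)$ on $\DD_1(\T)\times\DD_2(\T)$ has the
factor $\cos2\pi z$ on $\DD_2(\T)$, through the fibration
$(x,y)\mapsto x+y$. This factor is reduced, since the cosine has no
nonzero period in $\T$.
\end{example}

The next example proves Theorem \ref{thm:NO}.

\begin{example}\label{ex:FOUR}
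Let $X=\DD_1(\Z_2)\times\DD_2(\Z_2)$ and
$Y=\DD_1(\Z_4)\times\DD_2(\Z_2)$. We define a second nilspace $X'$ on
the set $\Z_2\times\Z_2$. A pair of maps $g,h:\db n\to\Z_2$ is a cube
of $X'$ if $g(v)=g_0+\sum_i d_iv_i$ is affine and
\[
h(v)-\sum_{i<j<l}d_id_jd_l\,v_iv_jv_l
\]
has degree at most $2$. Consider the maps
\[
\varphi(a,b)=(a\bmod2,\ b),\qquad
\varphi'(a,b)=\Bigl(a\bmod2,\ b+\binom a3\Bigr)
\]
from $Y$ to $X$ and $X'$. Here $\binom a3\bmod2$ depends only on
$a\bmod4$, and it vanishes for even $a$.

If $a(v)=a_0+\sum_id_iv_i$, then the multilinear polynomial that
represents $\binom{a(v)}3$ has degree at most $3$, and its coefficient
of $v_iv_jv_l$ is $d_id_jd_l$. So the cubes of $X'$ are exactly the
images of the cubes of $Y$ under $\varphi'$. This gives the first two
nilspace axioms. For the third, note that the values on
$\db n\setminus\{1^n\}$ determine all coefficients of $g$ and $h$
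except those of $v_1\cdots v_n$. These can be chosen to meet the
definition, and the choice is unique for $n\ge3$. Thus $X'$ is a
$2$-step nilspace, with both structure groups $\Z_2$. Both $\varphi$
and $\varphi'$ induce reduction modulo $2$ on the first structure group
and the identity on the second, so they are fibrations.

Let $f$ and $f'$ be the indicator functions of the point $(0,0)$ in $X$
and $X'$. Then $f\circ\varphi=f'\circ\varphi'$, so the two models are
equivalent. Haar measure on a finite nilspace is uniform, so all fibers
of a fibration have the same size. In a fibration onto a factor of
either model, the point $(0,0)$ is alone in its fiber. Hence the
fibration is bijective, and so an isomorphism. Both models are
therefore reduced.

Finally, given two points $x,y$, consider the map on $\db3$ that equals
$x$ at the vertices of even weight and $y$ at those of odd weight. In
$X$ this is always a cube. In $X'$ it is not a cube if the first
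coordinates of $x$ and $y$ differ, since then $d_1d_2d_3=1$ while $h$
is affine. So $X$ and $X'$ are not isomorphic.
\end{example}

There is no such example in step one. In that case $Y$ can be taken to
be a compact abelian group, and $\varphi,\varphi'$ to be the quotient
maps by closed subgroups $K,K'$. The function
$m\circ\varphi=m'\circ\varphi'$ is invariant under $K+K'$, so it
defines a common factor on $Y/(K+K')$.

\section{Fibrations}

In this section we show that fibrations can be recognized from the Haar
measures alone.

\subsection{Preliminaries}

We use the following standard facts; see \cite[\S2.2]{Can2} and
\cite[\S3]{CS1}.

\begin{itemize}
\item[(N1)] The measure $\mu_n$ has full support in $C^n(X)$.
Composition with an injective morphism $\db m\to\db n$ takes $\mu_n$ to
$\mu_m$. A fibration takes $\mu_n$ to $\mu_n$. On $C^n(X_k)$, the
measure $\mu_n$ is invariant under adding a polynomial map
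$\db n\to A_k(X)$ of degree at most $k$.

\item[(N2)] The Gowers seminorms $\|\cdot\|_{U^n}$ defined by $\mu_n$
satisfy
\[
\Bigl|\int\prod_{v\in\db n}g_v(q(v))\,d\mu_n(q)\Bigr|
\le\prod_{v\in\db n}\|g_v\|_{U^n}.
\]

\item[(N3)] If $X$ has finite step, then $\mu_n$ disintegrates over
$x=q(0)$ into measures that depend weakly continuously on $x$. Under
each of them, every $q(v)$ with $v\ne0$ has law $\mu_0$.
\end{itemize}

By (N1), a fibration is onto on cubes. So an injective fibration is an
isomorphism. Moreover, if $\psi$ and $\beta\circ\psi$ are fibrations,
then so is $\beta$. Indeed, $\beta$ is continuous by compactness, it
preserves cubes because cubes lift along $\psi$, and it is clearly onto
on the structure groups.

For bounded Borel functions $g_v$, $v\in\db{k+1}\setminus\{0\}$, we
call
\[
x\mapsto\E\Bigl(\prod_{v\ne0}g_v(q(v))\Bigm|q(0)=x\Bigr)
\]
a {\it convolution of order $k$}. In finite step, every convolution has
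a continuous version. For continuous $g_v$ this is (N3). In general, we
approximate the $g_v$ in $L^1$ by uniformly bounded continuous
functions; by (N3) the convolutions converge uniformly.

A cube $c\in C^{k+1}(X_k)$ is determined by its vertices other than
$c(0)$, and by compactness it depends on them continuously. By the
Stone--Weierstrass theorem, for every $g\in C(X_k)$ and $\eps>0$ there
are finitely many continuous functions $g_{i,v}$ such that
\begin{equation}\label{SW}
\Bigl|g(c(0))-\sum_i\prod_{v\ne0}g_{i,v}(c(v))\Bigr|\le\eps
\qquad\text{for all }c\in C^{k+1}(X_k).
\end{equation}

The following lemma is known (cf.\ \cite{CS2}); we include the short
proof.

\begin{lemma}\label{lem:NORM}
Convolutions of order $k$ are $X_k$-measurable. A bounded function $g$
satisfies $\|g\|_{U^{k+1}}=0$ if and only if $\E(g\mid X_k)=0$.
\end{lemma}

\begin{proof}
For $j>k$, every map $\db{k+1}\to A_j(X)$ has degree at most $j$. By
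(N1), the integral $\int\prod_vg_v(q(v))\,d\mu_{k+1}$ of functions on
$X_j$ does not change if each $g_v$ is replaced by
$\E(g_v\mid X_{j-1})$. By iteration and martingale convergence, for
functions on $X$ it depends only on the $\E(g_v\mid X_k)$. This proves
the first assertion and the ``if'' part of the second.

If $\|g\|_{U^{k+1}}=0$, then by (N2) $g$ is orthogonal to all
convolutions of order $k$. Conditioning on $c(0)$ in \eqref{SW} shows
that it is orthogonal to every continuous function on $X_k$.
\end{proof}

In particular, for a fibration $\varphi:Y\to X$ we have
\begin{equation}\label{COMM}
\E(f\circ\varphi\mid Y_k)=\E(f\mid X_k)\circ\varphi.
\end{equation}
Indeed, the right side is $Y_k$-measurable, and its difference from
$f\circ\varphi$ has $U^{k+1}$ seminorm $0$.

\subsection{Measure Preserving Maps}

Borel maps that take {\it every} cube to a cube are known to be
continuous \cite{ACS,Can2}. We need a version that allows null sets and
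yields a fibration.

\begin{lemma}\label{lem:CONT}
Let $\varphi:Y\to X$ be a Borel map between compact nilspaces that
takes a Haar cube of $Y$ to a Haar cube of $X$. Then $\varphi$ agrees
almost everywhere with a fibration.
\end{lemma}

\begin{proof}
Fix $k$, and let $g\in C(X_k)$. Let $q$ have law $\mu_{k+1}$ on
$C^{k+1}(Y)$. Then $c=\pi_k\circ\varphi\circ q$ is almost surely a
cube. Substituting it in \eqref{SW} and conditioning on $q(0)$, we see
that $g\circ\pi_k\circ\varphi$ is a limit in $L^\infty$ of sums of
convolutions of order $k$ on $Y$. So it is $Y_k$-measurable. Applying
this to the coordinates of an embedding of $X_k$ in the Hilbert cube,
we get a Borel map $\varphi_k:Y_k\to X_k$ with
$\pi_k\circ\varphi=\varphi_k\circ\pi_k$ almost everywhere.

The map $\varphi_k$ again takes Haar cubes to Haar cubes. We repeat the
argument on $Y_k$, where convolutions are continuous. Since $\mu_0$ has
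full support, it shows that each $g\circ\varphi_k$ agrees almost
everywhere with a continuous function. So after a change on a null set,
$\varphi_k$ is continuous. It takes almost every cube to a cube, and
hence every cube. The maps $\varphi_k$ are compatible almost
everywhere, and hence everywhere. They define a morphism $Y\to X$ that
agrees with $\varphi$ almost everywhere.

Suppose that the induced map $A_k(Y)\to A_k(X)$ is not onto, and let
$\chi$ be a nontrivial character of $A_k(X)$ that is trivial on its
image. There is a nonzero $g\in C(X_k)$ with $g(x+a)=\chi(a)g(x)$:
define it on one fiber, extend it continuously, and average the
translates against $\overline\chi$. We have $\E(g\mid X_{k-1})=0$, so
\[
\|g\circ\varphi_k\|_{U^k}=\|g\|_{U^k}=0.
\]
On the other hand, $g\circ\varphi_k$ is invariant under $A_k(Y)$, so it
is $Y_{k-1}$-measurable. By Lemma \ref{lem:NORM} it vanishes almost
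everywhere. Since $\varphi_k$ preserves $\mu_0$, so does $g$, a
contradiction.
\end{proof}

\section{Coupling}

A random map $\eta$ from $\db\N$ to a standard Borel space is {\it
cubic exchangeable} if, for every $n$, the law of $\eta\circ\iota$ is
the same for all injective morphisms $\iota:\db n\to\db\N$. We use the
following result; see \cite[Theorem 1.3 and \S6]{CS1}.

\begin{theorem}[Candela and Szegedy]\label{thm:CS}
Each measure $\zeta_{Y,M}$ is an extreme point of the convex set of
cubic exchangeable laws. Every cubic exchangeable law is a mixture of
measures of this form.
\end{theorem}

\subsection{An Exchangeable Coupling}

\begin{lemma}\label{lem:COUPLE}
Let $(X,m)$ and $(X',m')$ be equivalent. Then there is a cubic
exchangeable random map $(q,q',\xi):\db\N\to X\times X'\times B$ such
that $(q,\xi)$ is a Haar cube with its labels in the first model, and
$(q',\xi)$ is one in the second.
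\end{lemma}

\begin{proof}
Let $\BB$ be the countable Boolean algebra of clopen subsets of the
Cantor set. A partition $P$ of the Cantor set into $n$ nonempty clopen
sets generates a subalgebra $\BB_P$, which we identify with $\db n$. If
$P'$ refines $P$, then the inclusion $\BB_P\to\BB_{P'}$ repeats each
coordinate at least once, so it is an injective morphism. By (N1) and
Kolmogorov's extension theorem, there is a random map $q:\BB\to X$
whose restriction to each $\BB_P$ has law $\mu_{|P|}$. Given $q$,
choose the labels $\xi(w)$, $w\in\BB$, independently with laws
$m(q(w))$.

Consider the bijections of $\BB$ of the form
\begin{equation}\label{SYM}
w\mapsto c\mathbin{\triangle}T(w),
\end{equation}
where $c\in\BB$ and $T$ is a homeomorphism of the Cantor set. They
preserve the law of $(q,\xi)$. Indeed, $T$ maps $\BB_P$ to
$\BB_{T(P)}$, and if $c\in\BB_P$, then symmetric difference with $c$
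flips some coordinates of $\BB_P$.

Make the same construction for $(X',m')$. By equivalence, the two label
fields have the same law on each $\BB_P$, and hence on $\BB$. So we can
choose $\xi$ first, and then choose $q$ and $q'$ independently from
their conditional laws given $\xi$. These conditional laws are almost
surely unique, so the law of $(q,q',\xi)$ is invariant under the maps
\eqref{SYM}.

Fix disjoint nonempty clopen sets $u_1,u_2,\dots$, and embed $\db\N$ in
$\BB$ by $v\mapsto\bigcup_{v_i=1}u_i$. An injective morphism
$\db n\to\db\N$ then becomes a map
\[
v\mapsto b\mathbin{\triangle}\bigcup_{v_i=1}w_i,
\]
where $b\in\BB$, and $w_1,\dots,w_n$ are disjoint nonempty clopen sets
that do not cover the Cantor set. All nonempty clopen sets are
homeomorphic, so any two such maps differ by a bijection \eqref{SYM}.
Thus the restriction of $(q,q',\xi)$ to $\db\N$ is cubic exchangeable.
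Each of these maps is an injective morphism into some $\BB_P$, so
$(q,\xi)$ and $(q',\xi)$ have the required laws.
\end{proof}

\subsection{Common Extensions}

\begin{proof}[Proof of Theorem \ref{thm:EXT}]
The ``if'' part follows from (N1). Suppose that the models are
equivalent, and apply Theorem \ref{thm:CS} to the coupling in Lemma
\ref{lem:COUPLE}. Its law is a mixture of measures $\zeta_{Y,M}$ with
$M:Y\to\PP(X\times X'\times B)$.

The law of $(q,\xi)$ comes from the model $x\mapsto\delta_x\otimes
m(x)$ on $X$, so it is extreme. Hence almost every component of the
mixture gives the same law to $(q,\xi)$. Otherwise the probability of
some event in a countable generating algebra would not be almost surely
constant, and splitting the components according to this probability
would contradict extremality. The same holds for $(q',\xi)$.

Fix a component $(Y,M)$ with both properties. From now on, $y$ is a
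Haar cube of $Y$, and given $y$, the triples $(q(v),q'(v),\xi(v))$ are
independent with laws $M(y(v))$. The pairs $(q,\xi)$ and $(q',\xi)$
still have the laws stated in Lemma \ref{lem:COUPLE}.

Since $q$ is almost surely a cube, $\pi_k(q(0))$ is a function of the
$q(v)$ with $v\in\db{k+1}\setminus\{0\}$. Given $y$, it is also
independent of them, and so it is almost surely constant. This holds
for all $k$. Therefore the $X$-marginal of $M$ is almost everywhere a
point mass, and there is a Borel map $\varphi:Y\to X$ with
$q=\varphi\circ y$ almost surely. By Lemma \ref{lem:CONT} we may assume
that $\varphi$ is a fibration. In the same way, $q'=\varphi'\circ y$
for a fibration $\varphi':Y\to X'$.

Let $M_B$ be the $B$-marginal of $M$. For a Borel set $U\subseteq B$,
define a function on $Y$ by
\[
g(z)=M_B(z)(U)-m(\varphi(z))(U),
\]
and consider
\[
\E\prod_{v\in\db n}\Bigl(\mathbf 1_U(\xi(v))-m(q(v))(U)\Bigr).
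\]
Conditioning on $q$ shows that this is $0$. Conditioning on $y$ shows
that it is $\|g\|_{U^n}^{2^n}$. By Lemma \ref{lem:NORM}, we have
$\E(g\mid Y_k)=0$ for all $k$, so $g=0$ almost everywhere. Letting $U$
run through a countable generating algebra, we get $M_B=m\circ\varphi$
almost everywhere. By symmetry $M_B=m'\circ\varphi'$ as well.

If $X$ and $X'$ are $k$-step, then both fibrations factor through
$Y_k$, and we can replace $Y$ by $Y_k$.
\end{proof}

\section{Common Factors}

The standard Borel space $\PP(B)$ has a Borel injection into $[0,1]$.
Composing with it does not affect whether one model is a factor of
another. So in this section we work with bounded real functions, and
all norms are $L^2$ norms.

\subsection{Nilspaces of Finite Rank}

A nilspace of finite step has {\it finite rank} if its structure groups
are Lie groups. We need three results about these spaces.

\begin{itemize}
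\item[(N4)] Every compact $k$-step nilspace is an inverse limit, along
fibrations, of $k$-step nilspaces of finite rank \cite{ACS,Can2}. Every
morphism from this limit to a nilspace of finite rank factors through
one of the terms \cite{CGS}.

\item[(N5)] Let $Y$ be $k$-step of finite rank, and let $G(Y)$ be the
universal cover of the identity component of its translation group.
This is a nilpotent Lie group with a filtration of degree at most $k$
by connected subgroups $G_i(Y)$, which come from the translations of
height $i$. It acts on $Y$ preserving $\mu_0$, and its orbits are the
finitely many connected components of $Y$. If $Y$ is of connected type,
then $Y$ is the nilmanifold $G(Y)/\Gamma$, where $\Gamma$ is the
stabilizer of a point \cite{ACS}, \cite[\S2.9]{Can2}.

\item[(N6)] A fibration $\psi:Y\to X$ between nilspaces of finite rank
induces a continuous homomorphism $\rho:G(Y)\to G(X)$ such that
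$\psi(gy)=\rho(g)\psi(y)$ and $\rho(G_i(Y))=G_i(X)$ for all $i$
\cite{GMV}.
\end{itemize}

We also use that an inverse limit of compact nilspaces along fibrations
is a compact nilspace, whose structure groups are the inverse limits of
those of the terms.

In a simply connected nilpotent Lie group, connected Lie subgroups are
closed, the identity component of a closed cocompact subgroup is
normal, and lattices are finitely generated \cite[Chapter II]{Rag}.

\begin{lemma}\label{lem:QUOT}
Let $G/\Gamma$ be a nilmanifold, and let $D\supseteq\Gamma$ be a closed
subgroup of $G$. Then $G/D$, with the images of the cubes of
$G/\Gamma$, is a nilmanifold, and $G/\Gamma\to G/D$ is a fibration.
\end{lemma}

\begin{proof}
The identity component $D^0$ is normal, and $D/D^0$ is a lattice in
$G/D^0$. Filter $G/D^0$ by the images of the $G_i$. Since
$\Gamma\cap G_i$ is cocompact in $G_i$, the lattice meets each of these
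images in a cocompact subgroup. The Host--Kra cubes of $G$ map onto
those of $G/D^0$, and the maps on structure groups are onto.
\end{proof}

\subsection{Two Quotients of a Homogeneous Space}

It is essential that the constant in the next lemma depends only on the
nilpotency class.

\begin{lemma}\label{lem:GAP}
Let $H$ be a connected, simply connected nilpotent Lie group of class
at most $k$. Let $\Lambda,L,L'$ be closed subgroups with
$\Lambda\subseteq L\cap L'$ and $H/\Lambda$ compact. Then the group $D$
generated by $L$ and $L'$ is closed. For $u\in L^2(H/L)$ and
$u'\in L^2(H/L')$, regarded as functions on $H/\Lambda$, we have
\[
\|u-\E(u\mid H/D)\|\le2^{k+2}\|u-u'\|.
\]
\end{lemma}

\begin{proof}
The identity components $N$ of $L$ and $N'$ of $L'$ are normal in $H$.
So $R=NN'$ is a closed connected normal subgroup, and it contains the
identity component of $\Lambda$.

The subgroup $N\Lambda$ is open in $L$, and $L/\Lambda$ is compact.
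Hence $N\Lambda$ has finite index in $L$, and $N\Lambda=K\Lambda$ for a
compact set $K$. Similarly, $N'\Lambda=K'\Lambda$. It follows that
\[
R\Lambda=NK'\Lambda=K'N\Lambda=K'K\Lambda
\]
is closed. Denote images in $H/R$ by a bar. The group $\overline\Lambda$
is closed, countable and cocompact, so it is a lattice. It has finite
index in $\overline L$ and in $\overline{L'}$. Thus the nilpotent group
$\overline D$ is generated by finitely many elements, each of which has
a positive power in $\overline\Lambda$. This implies that
$\overline\Lambda$ has finite index in $\overline D$. So $\overline D$
is a lattice, and its preimage $D$ is closed.

Put $\eps=\|u-u'\|$. The group $H$ acts on $L^2(H/\Lambda)$ from the
left. Let $P$ and $P'$ be the orthogonal projections onto the vectors
fixed by $R$ and by $N'$, respectively. These subgroups are normal, so
$P$ and $P'$ commute with the action. Normality also shows that $u$ is
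fixed by $N$ and $u'$ is fixed by $N'$. Hence $P'u=Pu$, and
\[
\|u-Pu\|=\|u-P'u\|\le\eps.
\]
The projection $P$ preserves closed $H$-invariant subspaces. So
$Pu\in L^2(\overline H/\overline L)$ and
$Pu'\in L^2(\overline H/\overline{L'})$, and $\|Pu-Pu'\|\le\eps$.

Let $\Lambda_0\subseteq\overline\Lambda$ be a normal subgroup of finite
index in $\overline D$. The finite nilpotent group
$Q=\overline D/\Lambda_0$ acts unitarily on
$L^2(\overline H/\Lambda_0)$ by right translations. It is generated by
the images of $L$ and $L'$, which fix $Pu$ and $Pu'$, respectively. The
vectors fixed by $Q$ form $L^2(H/D)$. By Lemma \ref{lem:ANGLE}, the
distance of $Pu$ from this subspace is at most $2^{k+1}\eps$. So that
of $u$ is at most $(2^{k+1}+1)\eps$.
\end{proof}

\subsection{Passing to the Limit}

Let $f$ be a bounded function on a compact nilspace $X$. A {\it tower}
for $f$ is a sequence of quotients $X^1,X^2,\dots$ of $X$, where $X^j$
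is $j$-step and of finite rank, the map $X\to X^j$ factors through
$X^{j+1}$, and $u_j=\E(f\mid X^j)$ satisfies
\[
\|u_j-\E(f\mid X_j)\|\le8^{-j}.
\]
Towers exist by (N4), applied to $X_j$, and martingale convergence. We
have $u_j\to f$ in $L^2$. If $X$ is of connected type, then each $X^j$
is a nilmanifold.

\begin{lemma}\label{lem:PUSH}
Let $\varphi:Y\to X$ and $\varphi':Y\to X'$ be fibrations, where $X$
and $X'$ are of connected type, and let
$f\circ\varphi=f'\circ\varphi'$ almost everywhere.

\smallskip

{\rm (i)} There are fibrations $\psi:X\to Z$ and $\psi':X'\to Z$ and a
function $h$ such that $f=h\circ\psi$ and $f'=h\circ\psi'$ almost
everywhere.

\smallskip

{\rm (ii)} If $Y$ is also of connected type, we can require that
$\psi\circ\varphi=\psi'\circ\varphi'$. In this case, let $(X^j)$ be any
tower for $f$, let $y\in Y$, and write $X^j=G^j/\Gamma^j$ with the
image of $y$ as base point. Then for every $j$ there is a closed
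subgroup $D\supseteq\Gamma^j$ of $G^j$ such that the map $Y\to G^j/D$
is constant on the fibers of $\varphi'$, and
\begin{equation}\label{CLOSE}
\|u_j-\E(u_j\mid G^j/D)\|\le8\cdot4^{-j}.
\end{equation}
\end{lemma}

\begin{proof}
Take towers $(X^j)$ and $(X'^j)$ for $f$ and $f'$, with functions $u_j$
and $u_j'$. By (N4), we can choose successively $j$-step quotients
$Y^j$ of $Y$, of finite rank, through which the maps from $Y$ to $X^j$,
$X'^j$ and $Y^{j-1}$ factor. We regard $u_j$ and $u_j'$ as functions on
$Y^j$. By \eqref{COMM},
$\E(f\mid X_j)\circ\varphi=\E(f'\mid X'_j)\circ\varphi'$, and so
\[
\|u_j-u_j'\|\le2\cdot8^{-j}.
\]

For $y\in Y$, consider the connected component of $Y^j$ that contains
the image of $y$, with its normalized measure. Let $\eps_j(y)$ be the
norm of $u_j-u_j'$ on this component. Then
$\int\eps_j^2\,d\mu_0\le4\cdot64^{-j}$. Hence
$\sum_j16^j\eps_j(y)^2$ is finite for almost all $y$. Fix such a point
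$y$; then $\eps_j=\eps_j(y)=o(4^{-j})$.

Let $H_j=G(Y^j)$. By (N5) and (N6), this group acts transitively on the
chosen component, on $X^j$ and on $X'^j$. Let $\Lambda_j$, $L_j$ and
$L_j'$ be the stabilizers of the images of $y$ in these three spaces.
In each case our measure is the unique invariant probability measure.
Let $D_j$ be the group generated by $L_j$ and $L_j'$, which is closed
by Lemma \ref{lem:GAP}, and put $Z^j=H_j/D_j$.

By (N6), the cubes of both $X^j$ and $X'^j$ are the images of the
Host--Kra cubes of $H_j$. So they have the same images in $Z^j$. By
Lemma \ref{lem:QUOT}, applied to $X^j$ and to $X'^j$, the space $Z^j$
is a nilmanifold, and the two maps $X^j\to Z^j$ and $X'^j\to Z^j$ are
fibrations.

The homomorphism $H_{j+1}\to H_j$ takes $L_{j+1}$ into $L_j$ and
$L'_{j+1}$ into $L_j'$. So it induces a map $Z^{j+1}\to Z^j$ that is
compatible with the maps from $X$ and from $X'$, and this map is
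therefore a fibration. Let $Z$ be the inverse limit of the $Z^j$. We
get morphisms $\psi:X\to Z$ and $\psi':X'\to Z$. By compactness they
are onto on the structure groups, so they are fibrations.

Put $h_j=\E(u_j\mid Z^j)$. By Lemma \ref{lem:GAP},
\begin{equation}\label{HJ}
\|u_j-h_j\circ\psi\|\le2^{j+2}\eps_j,\qquad
\|u_j'-h_j\circ\psi'\|\le(2^{j+2}+1)\eps_j.
\end{equation}
Both bounds tend to $0$. Since $u_j\to f$ and $u_j'\to f'$, the $h_j$
converge in $L^2(Z)$ to a function $h$ with $f=h\circ\psi$ and
$f'=h\circ\psi'$. This proves (i).

If $Y$ is of connected type, then every $Y^j$ is connected. So any
point $y$ can be used, and $\eps_j\le2\cdot8^{-j}$. The two maps from
$Y^j=H_j/\Lambda_j$ to $Z^j$ are both the natural projection, so
$\psi\circ\varphi=\psi'\circ\varphi'$. Finally, let $D$ be the image of
$D_j$ in $G^j$, so that $G^j/D=Z^j$. Then \eqref{CLOSE} follows from
\eqref{HJ}.
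\end{proof}

Call a fibration $\psi:X\to Z$ {\it admissible} for $f$ if
$f=h\circ\psi$ almost everywhere for some $h$.

\begin{lemma}\label{lem:MIN}
If $X$ is of connected type, then there is an admissible fibration that
factors through every admissible fibration.
\end{lemma}

\begin{proof}
Fix a tower $X^j=G^j/\Gamma^j$ for $f$, with base points coming from
one point of $X$. Let $\psi$ be admissible. Consider the closed
subgroups $D\supseteq\Gamma^j$ of $G^j$ for which $X\to G^j/D$ is
constant on the fibers of $\psi$. Their intersection $D^j(\psi)$ has
the same property. Lemma \ref{lem:PUSH}(ii), applied to the identity of
$X$ and to $\psi$, shows that one of these subgroups satisfies
\eqref{CLOSE}. Hence so does the smaller group $D^j(\psi)$.

By the same lemma, for any two admissible fibrations there is a third
one that factors through both. If $\psi''$ factors through $\psi$, then
$D^j(\psi)\subseteq D^j(\psi'')$. So for fixed $j$, the groups
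$D^j(\psi)$ are directed by inclusion. Let $D^j$ be the closure of
their union. Since right translation is continuous on
$L^2_{\rm loc}(G^j)$, we have
\[
L^2(G^j/D^j)=\bigcap_\psi L^2(G^j/D^j(\psi)).
\]
The projections onto a decreasing net of closed subspaces converge
strongly to the projection onto their intersection. Therefore $D^j$
also satisfies \eqref{CLOSE}.

The preimage of $D^j(\psi)$ under $G^{j+1}\to G^j$ contains
$D^{j+1}(\psi)$, by the minimality of the latter. So $D^{j+1}$ maps
into $D^j$. By Lemma \ref{lem:QUOT}, the spaces $G^j/D^j$ form an
inverse system of quotients of $X$. Let $\psi_0$ be the fibration from
$X$ onto their limit. It is constant on the fibers of every admissible
fibration. It is itself admissible, by \eqref{CLOSE} and because
$u_j\to f$.
\end{proof}

\subsection{Conclusion of proofs}

\begin{proof}[Proof of Theorem \ref{thm:FACT}]
Models with a common factor are equivalent. Conversely, equivalent
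models have a common extension by Theorem \ref{thm:EXT}. If they are of
connected type, Lemma \ref{lem:PUSH}(i) gives a common factor. This
proves (i).

Let $\psi_0:X\to Z$ be given by Lemma \ref{lem:MIN}, with factor
$(Z,h)$. If $\theta$ is admissible for $h$, then $\theta\circ\psi_0$ is
admissible for $f$. So $\psi_0$ factors through $\theta\circ\psi_0$,
which means that $\theta$ is injective. Thus $(Z,h)$ is reduced. All
factors of a model of connected type are of connected type. By (i), two
equivalent reduced models of connected type have a common factor, and
each of them is isomorphic to it. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FUN}]
By (N1), each of (c) and (d) implies (b), and (b) clearly implies (a).
Assume (a). Let $B\subseteq\C$ be the vertex set of a triangle that
contains the ranges of $f$ and $f'$. Let $m(x)$ be the unique
probability measure on $B$ with mean $f(x)$, and define $m'$ in the
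same way. The three probabilities in $m(x)$ are affine functions of
$f(x)$ and $\overline{f(x)}$. So the probability of any labeling of
$\db n$ is a linear combination of the densities in (a), with
coefficients that depend only on $B$ and the labeling. Hence $(X,m)$
and $(X',m')$ are equivalent. Applying Theorem \ref{thm:EXT}, or
Theorem \ref{thm:FACT} in the connected case, and taking means, we get
(c) and (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AP}]
Take $Z$ and $h$ as in Corollary \ref{cor:FUN}(d). The structure groups
of $Z$ are quotients of those of $X$, so $Z$ is a nilmanifold. For a
nilmanifold $X=G/\Gamma$, the natural map $G\to G(X)$ is an isomorphism
of filtered groups, by comparing dimensions in (N5). By (N6), the
fibration $\psi$ is therefore induced by a homomorphism that is onto on
each term of the filtration. By Taylor expansion, such a homomorphism
maps the polynomial sequences onto the polynomial sequences. So $\psi$
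takes the invariant measure on $\ell$-term progressions in $X$ to that
in $Z$. Each term of a random progression has law $\mu_0$, so $f$ and
$h$ have the same density of progressions. The same applies to $f'$.
\end{proof}

\section{Appendix: Two subgroups of a nilpotent group}

We prove the estimate used in Lemma \ref{lem:GAP}. It is a version, for
finite groups, of the orthogonality bound in \cite{EJ}.

\begin{lemma}\label{lem:ANGLE}
Let $Q$ be a finite nilpotent group of class at most $k$, generated by
subgroups $Q_1$ and $Q_2$, and acting unitarily on a Hilbert space.
Suppose that $Q_1$ fixes $w$ and $Q_2$ fixes $w'$. Then the distance of
$w$ from the space of vectors fixed by $Q$ is at most
$2^{k+1}\|w-w'\|$.
\end{lemma}

\begin{proof}
The projections onto the isotypic components are orthogonal and commute
with $Q$. So we may assume that the representation is a multiple of a
nontrivial irreducible one, and we have to show that
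$\|w\|\le2^{k+1}\|w-w'\|$. Passing to a quotient of $Q$, we may also
assume that it is faithful. Let $c$ be the class of $Q$, so that
$1\le c\le k$.

The $c$-th term of the lower central series is nontrivial and central,
so it acts by scalars. It is generated by the iterated commutators
$s=[s_1,\dots,s_c]$ with $s_i\in Q_1\cup Q_2$. Hence one of these acts
as a root of unity $\omega\ne1$. The commutator is multiplicative in
$s_1$, so after replacing $s_1$ by a power we have
$|\omega-1|\ge\sqrt3$.

The element $s$ is a word of length at most $3\cdot2^{c-1}$ in
$Q_1\cup Q_2$, and each letter moves $w$ by at most $2\|w-w'\|$.
Therefore
\[
\sqrt3\,\|w\|\le\|sw-w\|\le3\cdot2^{k}\,\|w-w'\|,
\]
which gives the required bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} R.L.~Adler, A.G.~Konheim: A note on translation
invariants, {\it Proc. Amer. Math. Soc.} {\bf 13} (1962), 425--428.

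\bibitem{Ald} D.J.~Aldous: Exchangeability and related topics, in: {\it
\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIII}, Lecture Notes
in Math. {\bf 1117}, Springer (1985), 1--198.

\bibitem{ACS} O.~Antol\'\i n Camarena, B.~Szegedy: Nilspaces,
nilmanifolds and their morphisms, arXiv:1009.3825.

\bibitem{Aus} T.~Austin: On the geometry of a class of invariant
measures and a problem of Aldous, arXiv:0808.2268.

\bibitem{BCL} C.~Borgs, J.~Chayes, L.~Lov\'asz: Moments of two-variable
functions and the uniqueness of graph limits, {\it Geom. Funct. Anal.}
{\bf 19} (2010), 1597--1619.

\bibitem{Can1} P.~Candela: Notes on nilspaces: algebraic aspects, {\it
Discrete Analysis} 2017:15.

\bibitem{Can2} P.~Candela: Notes on compact nilspaces, {\it Discrete
Analysis} 2017:16.

\bibitem{CGS} P.~Candela, D.~Gonz\'alez-S\'anchez, B.~Szegedy: On
nilspace systems and their morphisms, {\it Ergodic Theory Dynam.
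Systems} {\bf 40} (2020), 3015--3029.

\bibitem{CS1} P.~Candela, B.~Szegedy: Nilspace factors for general
uniformity seminorms, cubic exchangeability and limits, {\it Mem. Amer.
Math. Soc.} {\bf 287} (2023), no.~1425.

\bibitem{CS2} P.~Candela, B.~Szegedy: Regularity and inverse theorems
for uniformity norms on compact abelian groups and nilmanifolds, {\it
J. Reine Angew. Math.} {\bf 789} (2022), 1--42.

\bibitem{EJ} M.~Ershov, A.~Jaikin-Zapirain: Property (T) for
noncommutative universal lattices, {\it Invent. Math.} {\bf 179}
(2010), 303--347.

\bibitem{GT} B.~Green, T.~Tao: An arithmetic regularity lemma, an
associated counting lemma, and applications, in: {\it An Irregular
Mind}, Bolyai Soc. Math. Stud. {\bf 21} (2010), 261--334.

\bibitem{GMV} Y.~Gutman, F.~Manners, P.P.~Varj\'u: The structure theory
of nilspaces III: Inverse limit representations and topological
dynamics, {\it Adv. Math.} {\bf 365} (2020), 107059.

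\bibitem{Hoo} D.N.~Hoover: Relations on probability spaces and arrays
of random variables, preprint, Institute for Advanced Study (1979).

\bibitem{HK} B.~Host, B.~Kra: {\it Nilpotent Structures in Ergodic
Theory}, Amer. Math. Soc. (2018).

\bibitem{Kal} O.~Kallenberg: {\it Probabilistic Symmetries and
Invariance Principles}, Springer (2005).

\bibitem{Rag} M.S.~Raghunathan: {\it Discrete Subgroups of Lie Groups},
Springer (1972).

\bibitem{Sz1} B.~Szegedy: On higher order Fourier analysis,
arXiv:1203.2260.

\bibitem{Sz2} B.~Szegedy: Limits of functions on groups, {\it Trans.
Amer. Math. Soc.} {\bf 370} (2018), 8135--8153.

\end{thebibliography}
\end{document}
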